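\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sm}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Tight and non-tight essential extensions]{Tight and non-tight essential
extensions of left ideals and ternary rings of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneda and Paulsen compared several ways in which a C*-algebra can be an
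essential extension of a closed left ideal, and asked whether they coincide. We
show that they do, and we describe these ideals in C*-algebraic terms. This
follows from a theorem on arbitrary inclusions $X\subset Y$ of ternary rings of
operators: a complete contraction from $Y$ into the injective envelope of $X$
that fixes $X$ and is bounded below, merely as a map of Banach spaces, is a
complete isometry. Consequently tight and non-tight essential extensions agree
for all inclusions of C*-algebras, Hilbert C*-modules and left ideals. Examples
show that the results fail for non-selfadjoint algebras, that such an algebra
may have no non-zero injective operator module, and that the CAR algebra is not
order dense in its injective envelope.
\end{abstract}

\maketitle

\section{Introduction.}
Let $J$ be a closed left ideal in a C*-algebra $A$, with right approximate
identity $\{e_\alpha\}$. There are several ways to say that $J$ is large in $A$.
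The injective envelopes $I(J)$ and $I(A)$ may agree. The operator module $A$ may
be an essential extension of $J$ for completely contractive maps (the
\emph{tight} case) or for completely bounded maps (the \emph{non-tight} case).
Finally, $\sup_\alpha\|ae_\alpha\|$ may recover the norm of $a$, exactly or up
to a constant, for matrices of every size or of one size. In the numbering that
we retain in Theorem~\ref{ideals}, Kaneda and Paulsen
\cite[Theorems 5.1 and 5.3]{KP} proved
\[
(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)\Rightarrow(5),
\qquad (3a)\Rightarrow(4a)\Rightarrow(5a).
\]
They asked whether the four one-way arrows can be reversed, whether either of
(3) and (3a) implies the other, and what happens for operator algebras.

Ara and Mathieu \cite[Section 3]{AM} later proved (4)$\Rightarrow$(3). In the
language of open projections, (5) says that the support of $J$ is dense and
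regular. Akemann and Eilers \cite{AE} showed that density does not imply
regularity, and introduced a constant measuring the defect. Akemann and Bice
\cite{AB} returned to this constant in their work on separativity, and we regard
the scalar implication (5a)$\Rightarrow$(5) as theirs.

We prove that all eight conditions are equivalent. They hold exactly when the
unit sphere of every non-zero closed left ideal is at distance zero from $J$.

The ideal property is not what makes the conditions equivalent. Let $X\subset Y$
be any ternary rings of operators and let $E:Y\to I(X)$ be a complete
contraction fixing $X$. Our main theorem says that
$\inf\{\|E(y)\|:\|y\|=1\}$ is $0$ or $1$, and that in the second case $E$ is a
complete isometry preserving the ternary product. For an inclusion of
C*-algebras, it says that a pseudo-expectation (see \cite{PZ}) which is bounded
below is a *-monomorphism. It follows that tight and non-tight essential
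extensions coincide for every such inclusion.

The rigidity theorem of Frank and Paulsen \cite{FP} is our basic tool. It applies
to completely bounded maps, while our hypothesis concerns only the first matrix
level. The main work is to bridge this gap, which we do in Section~4 by excising
pure states with elements of uniformly small trace. The resulting estimate
concerns norming in the sense of Pop, Sinclair and Smith \cite{PSS}, and is
reminiscent of the theorem of Frank and Kirchberg \cite{FK} on expectations of
finite index.

Section~6 shows where the results stop. For left ideals, the conditions are also
equivalent to essentiality in the category of Banach spaces. For general
inclusions this is false, already for the CAR algebra. For non-selfadjoint
algebras the equivalences break down, and non-zero injective modules need not
exist.

\section{Definitions.}
We use the terminology of \cite{KP}. Products such as $XX^*$ denote closed linear
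spans. If an algebra has an identity, it acts as the identity on its modules. A
linear map $\phi$ is \emph{bounded below} if $\|\phi(y)\|\ge c\|y\|$ for some
$c>0$ and all $y$. No condition on matrices is implied.

\begin{definition}
Let $A$ be an operator algebra and $X\subset Y$ operator left $A$-modules.

(1) $Y$ is an \emph{$A$--$\C$-essential extension} of $X$ if every completely
bounded $A$-module map from $Y$ to an operator left $A$-module which is a
completely bounded isomorphism of $X$ onto its image is also one on $Y$. It is a
\emph{tight} $A$--$\C$-essential extension if every completely contractive
$A$-module map which is completely isometric on $X$ is completely isometric on
$Y$.

(2) $Y$ is an \emph{$A$--$\C$-rigid extension} of $X$ if $\id_Y$ is the only
completely bounded $A$-module map of $Y$ into itself that fixes $X$ pointwise.

(3) $Y$ is (\emph{tight}) \emph{$A$--$\C$-injective} if completely bounded
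$A$-module maps into $Y$ extend from submodules (with the same completely
bounded norm).
\end{definition}

A \emph{ternary ring of operators}, or TRO, is a closed subspace
$X\subset\B(\Ki,\Hi)$ with $XX^*X\subset X$. C*-algebras, their closed left
ideals and Hilbert C*-modules are examples. We put
\[
D_1:=XX^*,\quad D_2:=X^*X,\quad
L(X):=\begin{pmatrix}D_1&X\\X^*&D_2\end{pmatrix},\quad
S(X):=\begin{pmatrix}\C&X\\X^*&\C\end{pmatrix},
\]
the last two acting on $\Hi\oplus\Ki$, and we write $\I:=I(S(X))$. We assume
$X\ne\{0\}$, the other case being trivial.

Besides the tight rigidity and essentiality of injective envelopes, we use the
following results.

\begin{itemize}
\item[(F1)] (\cite{BP}, \cite[Section 4.4]{BLM}.) $\I$ is a unital C*-algebra, the
diagonal units of $S(X)$ are projections $p_1,p_2\in\I$ with sum $1$, and
$I(X)=p_1\I p_2$. If $u\in p_1\I$ and $X^*u=0$, or if $u\in p_2\I$ and $Xu=0$,
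then $u=0$.
\item[(F2)] (\cite{BP}, in particular Corollary 2.6.) If $X$ is an operator left
module over a C*-algebra $A$, the action extends to $I(X)$ through a
*-homomorphism $A\to p_1\I p_1$, and $I(X)$ is tight $A$--$\C$-injective.
\item[(F3)] (Hamana \cite{H2,H3}; see \cite[Section 2]{AM}.) If $D$ is a hereditary
subalgebra of a C*-algebra $B$, the supremum in $I(B)$ of an increasing
approximate identity of $D$ is a projection $q$, the \emph{support} of $D$, and
$qI(B)q=I(D)$. The support of an ideal is central, and that of an essential
ideal is $1$. Hence, for an ideal $K$ and $u\in I(B)$, we have $Ku=0$ if and
only if $uK=0$, and for essential $K$ this forces $u=0$.
\item[(F4)] (\cite[Theorem 2.1]{FP}.) If $B$ is a unital C*-algebra and $Z\subset I(B)$
is a left $B$-submodule, every completely bounded $B$-module map $Z\to I(B)$ is
right multiplication by an element of $I(B)$.
\item[(F5)] (\cite[Proposition 2.2]{AAP}.) For a pure state $\varphi$ of a C*-algebra
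$C$ there is a net of positive elements $a_\lambda\in C$ of norm one with
$\|a_\lambda ya_\lambda-\varphi(y)a_\lambda^2\|\to0$ for all $y\in C$.
\end{itemize}

\section{Module maps into the injective envelope.}
In this section we carry some known facts over to TROs. We abbreviate ``unital
completely positive'' to ucp.

\begin{lemma}\label{psi}
Let $X\subset Y\subset\B(\Ki,\Hi)$ be TROs and $E:Y\to I(X)$ a complete
contraction fixing $X$. There is a ucp map $\Psi:\B(\Hi\oplus\Ki)\to\I$ which
extends $E$ and the embedding of $S(X)$. Its multiplicative domain contains
$S(X)$, and it is injective on $L(X)$.
\end{lemma}

\begin{proof}
Paulsen's off-diagonal lemma gives a ucp map $S(Y)\to\I$, which extends to $\Psi$
by injectivity. Let $\iota:\I\to\B(\Hi\oplus\Ki)$ be a ucp map with
$\iota(\Psi(x))=x$ for $x\in S(X)$. By rigidity $\Psi\circ\iota=\id$. For
$x\in S(X)$ and $u=\Psi(x)$, the Schwarz inequality gives
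\[
u^*u=\Psi(\iota(u^*u))\ge\Psi(x^*x)\ge u^*u.
\]
So $S(X)$ lies in the multiplicative domain. The kernel of $\Psi|_{L(X)}$ is an
ideal which meets $X$ trivially, and therefore is zero.
\end{proof}

The restriction of $\Psi$ to $L:=L(X)$ does not depend on $E$, and we use it to
regard $L$ as a C*-subalgebra of $\I$. Then $\Psi$ is an $L$-bimodule map, and
$E$ is a $D_1$--$D_2$-bimodule map. Put
\[
B:=L+\C p_1+\C p_2\subset\I,
\]
so that $\I=I(B)$. By (F1), $L$ is an essential ideal of $B$ and $D_i$ has
support $p_i$. Thus $p_i\I p_i=I(D_i)$ by (F3).

\begin{lemma}\label{family}
Let $D$ be a C*-algebra and $\mathcal F$ a family of irreducible representations
of $D$ with zero common kernel. Each $\pi\in\mathcal F$ extends to a ucp
$D$-bimodule map $\Phi_\pi:I(D)\to\B(\Hi_\pi)$, and
$\|h\|=\sup_{\pi\in\mathcal F}\|\Phi_\pi^{(n)}(h)\|$ for all $h\in\M_n(I(D))$.
\end{lemma}

\begin{proof}
Use Arveson's extension theorem and multiplicative domains. The map
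$\bigoplus\Phi_\pi$ is completely isometric on $D$, hence on $I(D)$.
\end{proof}

A linear map $T$ is \emph{row bounded} if there is a constant $\kappa$ with
$\|(Tz_1,\dots,Tz_n)\|\le\kappa\|(z_1,\dots,z_n)\|$ for all rows of all lengths.
The next lemma is (F4) for TROs. The norm formula in its proof belongs to the
circle of ideas in \cite{Mag,PSS}.

\begin{lemma}\label{rigid}
Let $Z\subset I(X)$ be a left $D_1$-submodule and $T:Z\to I(X)$ a row bounded
$D_1$-module map. Then there is $y\in p_2\I p_2$ with $T(z)=zy$ for all $z\in Z$.
In particular, if $X\subset Z$ and $T(X)=\{0\}$, then $T=0$.
\end{lemma}

\begin{proof}
We first claim that, for $u\in\M_n(I(X))$,
\[
\|u\|=\sup\{\|ru\|:r\in\M_{1,n}(D_1),\ \|r\|\le1\}.
\]
By Lemma~\ref{family} there are an irreducible representation $\pi$ of $D_1$ and
a unit vector $\xi\in\Hi_\pi^n$ with $\langle\Phi_\pi^{(n)}(uu^*)\xi,\xi\rangle$
close to $\|u\|^2$. Fix a unit vector $\eta\in\Hi_\pi$. By Kaplansky's density
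theorem there is a contractive row $r$ over $D_1$ with $\pi(r^*)\eta$ close to
$\xi$. Since $\|ru\|^2\ge\langle\Phi_\pi(ruu^*r^*)\eta,\eta\rangle$, the claim
follows. As $rT^{(n)}(z)$ is the image of the row $rz$, we conclude that $T$ is
completely bounded.

Let $Z'$ consist of the finite sums $w=\sum\ell_iz_i$ with $\ell_i\in L$ and
$z_i\in Z$, and put $w':=\sum\ell_iT(z_i)$. For $m\in p_1L$ we have
$mw=\sum(m\ell_ip_1)z_i\in Z$ and $T(mw)=mw'$. Since $D_1$ is a full corner of
$L$, there is a contractive approximate identity of $L$ consisting of finite sums
$\sum m_j^*m_j$ with $m_j\in p_1L$. So the norm of a matrix $w$ or $w'$ is the
supremum of the norms of the corresponding columns $(m_jw)_j$ or $(m_jw')_j$.
Hence $w\mapsto w'$ is a well-defined completely bounded $B$-module map
$Z'\to I(B)$.

By (F4), $w'=wy$ for some $y\in\I$. Thus $L(T(z)-zy)=0$, and $T(z)=zy$. We may
replace $y$ by $p_2yp_2$. If $Xy=0$, then $y=0$ by (F1).
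\end{proof}

\section{Norms of rows.}
We now pass from estimates for single elements to estimates for rows. Recall
that $\|(w_1,\dots,w_n)\|^2=\|\sum w_iw_i^*\|$. The use of excision to produce
dense sets of pure states is familiar; compare \cite{KM}.

\begin{lemma}\label{simult}
Let $Y$ be a TRO, $Y_0\subset Y$ a closed left $YY^*$-submodule, and $\Sm$ a
non-empty set of contractions in $Y^*Y$. Suppose that $c>0$ and that
$\sup_{b\in\Sm}\|wb\|\ge c\|w\|$ for all $w\in Y_0$. Then, for
$w_1,\dots,w_n\in Y_0$,
\[
\sup_{b_1,\dots,b_n\in\Sm}\|(w_1b_1,\dots,w_nb_n)\|\ge c\,\|(w_1,\dots,w_n)\|.
\]
\end{lemma}

\begin{proof}
Let $P$ be the pure state space of $YY^*$, with the weak* topology. For
$w\in Y_0$ and $\delta>0$, the set
\[
O(w):=\{\varphi\in P:\varphi(wbb^*w^*)>c^2\varphi(ww^*)-\delta
\text{ for some }b\in\Sm\}
\]
is open. We show that it is dense.

Let $\varphi\in P$ and $t:=\varphi(ww^*)$. If $t=0$, then $\varphi\in O(w)$.
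Otherwise fix $0<\varepsilon<\min(\delta,c^2t)$ and take $a_\lambda$ as in (F5).
Then $\|a_\lambda w\|^2\to t$. Since $a_\lambda w\in Y_0$, there are
$b_\lambda\in\Sm$ and $\omega_\lambda\in P$ with
\[
\omega_\lambda(a_\lambda wb_\lambda b_\lambda^*w^*a_\lambda)
=\|a_\lambda wb_\lambda\|^2\ge c^2\|a_\lambda w\|^2-\varepsilon.
\]
The left side is at most $\|w\|^2\omega_\lambda(a_\lambda^2)$, so
$\omega_\lambda(a_\lambda^2)$ is eventually bounded away from $0$. By (F5), the
pure states
$\varphi_\lambda:=\omega_\lambda(a_\lambda\,\cdot\,a_\lambda)/
\omega_\lambda(a_\lambda^2)$ converge to $\varphi$. Moreover
$\liminf\varphi_\lambda(wb_\lambda b_\lambda^*w^*)\ge c^2t-\varepsilon$ and
$\varphi_\lambda(ww^*)\to t$. So $\varphi_\lambda\in O(w)$ eventually.

It follows that $O(w_1)\cap\dots\cap O(w_n)$ is dense. It therefore contains a
state $\varphi$ with $\varphi(\sum w_iw_i^*)>\|\sum w_iw_i^*\|-\delta$. For
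suitable $b_i\in\Sm$ we obtain
\[
\Big\|\sum w_ib_ib_i^*w_i^*\Big\|\ge c^2\Big\|\sum w_iw_i^*\Big\|-(c^2+n)\delta.
\]
Let $\delta\to0$.
\end{proof}

For the rest of this section $X\subset Y$ are TROs. For $k\ge1$ we put
\begin{align*}
\Sm_k&:=\{b\in D_2:\|b\|\le1,\ \tau(b^*b)\le1/k
\text{ for every tracial state $\tau$ of }D_2\},\\
N_k&:=\bigcap\{\ker\pi:\pi\text{ an irreducible representation of }D_2,\
\dim\pi>k\}.
\end{align*}
An empty intersection means $D_2$. The ideals $N_k$ increase with $k$, and $N$
denotes the closure of their union.

\begin{lemma}\label{small}
{\rm(1)} If $\pi$ is an irreducible representation of $D_2$ with $\dim\pi\ge k$
and $\xi\in\Hi_\pi$ is a unit vector, then $\pi(b)\xi=\xi$ for some $b\in\Sm_k$.

{\rm(2)} Let $w=(w_1,\dots,w_n)$ be a row over $Y$, let $0<\theta<1$ and
$k\ge n/\theta$, and let $b_1,\dots,b_n\in\Sm_k$. Then
\[
\|(w_1b_1,\dots,w_nb_n)\|^2\le\theta\|w\|^2+
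\sup\{\|wv\|^2:v\in\M_{n,1}(D_2),\ \|v\|\le1\}.
\]
\end{lemma}

\begin{proof}
(1) Choose orthonormal vectors $\xi_1,\dots,\xi_k$. By Kadison's transitivity
theorem there are a selfadjoint $h\in D_2$ with $\pi(h)\xi_j=j\xi_j$, and
unitaries $u_j$ in the unitization with $\pi(u_j)\xi=\xi_j$. Let $f_j$ be
continuous $[0,1]$-valued functions with disjoint supports, $f_j(0)=0$ and
$f_j(j)=1$. Put $a_j:=u_j^*f_j(h)u_j$ and $b:=a_1\cdots a_k$. Then
$\pi(b)\xi=\xi$. A tracial state $\tau$ satisfies
$\tau(b^*b)\le\tau(a_j^2)=\tau(f_j(h)^2)$ for every $j$. Summing over $j$ gives
$k\tau(b^*b)\le1$.

(2) Let $r_i\in D_2^{**}$ be the spectral projection of $b_ib_i^*$ for
$[\theta,1]$, so that $\theta r_i\le b_ib_i^*\le r_i+\theta$. We claim that the
$r_i$ are equivalent to mutually orthogonal projections.

This is clear on the properly infinite summand of $D_2^{**}$. On the finite
summand, every normal tracial state restricts to a tracial state of $D_2$. So the
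centre-valued trace of $r_i$ is at most $1/(k\theta)\le1/n$ there, and the
projections can be chosen one after another by comparison.

Thus there are $v_i\in D_2^{**}$ with $v_iv_j^*=\delta_{ij}r_i$, and the column
$v=(v_i)$ is a contraction. In $L(Y)^{**}$ we have
\[
\sum w_ib_ib_i^*w_i^*\le\sum w_ir_iw_i^*+\theta\,ww^*=(wv)(wv)^*+\theta\,ww^*.
\]
Finally, $v$ is a weak* limit of contractive columns over $D_2$, and the norm is
weak* lower semicontinuous.
\end{proof}

\begin{lemma}\label{large}
Let $E:Y\to I(X)$ be a complete contraction fixing $X$, with
$\|E(y)\|\ge c\|y\|$ for all $y\in Y$, where $c>0$. If $w_1,\dots,w_n\in Y$ and
$w_iN=0$ for all $i$, then
\[
\|(E(w_1),\dots,E(w_n))\|\ge c^2\|(w_1,\dots,w_n)\|.
\]
\end{lemma}

\begin{proof}
The set $Y_0:=\{w\in Y:wN=0\}$ is a closed left $YY^*$-submodule. Fix
$0<\theta<1$ and $k\ge n/\theta$. Let $w\in Y_0$ and
$h:=E(w)^*E(w)\in I(D_2)$. Then $hN_k=0$.

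The irreducible representations $\pi$ of $D_2$ with $\dim\pi>k$, together with
those with $\pi(N_k)\ne0$, have zero common kernel. For those of the second kind,
$\Phi_\pi(h)\pi(N_k)=0$, and so $\Phi_\pi(h)=0$. By Lemma~\ref{family}, $\|h\|$
is therefore the supremum of the numbers $\langle\Phi_\pi(h)\xi,\xi\rangle$ with
$\dim\pi>k$ and $\|\xi\|=1$. For $b$ as in Lemma~\ref{small}(1),
\[
\langle\Phi_\pi(h)\xi,\xi\rangle=\langle\Phi_\pi(b^*hb)\xi,\xi\rangle
\le\|E(wb)\|^2\le\|wb\|^2.
\]
Hence $\sup_{b\in\Sm_k}\|wb\|\ge\|E(w)\|\ge c\|w\|$.

Now apply Lemmas~\ref{simult} and \ref{small}(2). With $v$ ranging over the
contractive columns over $D_2$, we get
\begin{align*}
(c^2-\theta)\|(w_1,\dots,w_n)\|^2&\le\sup_v\Big\|\sum w_iv_i\Big\|^2
\le c^{-2}\sup_v\Big\|\sum E(w_i)v_i\Big\|^2\\
&\le c^{-2}\|(E(w_1),\dots,E(w_n))\|^2.
\end{align*}
Let $\theta\to0$.
\end{proof}

On the ideals $N_k$ a simpler estimate is enough.

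\begin{lemma}\label{subhom}
If $g\in N_k$ and $u_1,\dots,u_n\in I(X)$, then
\[
\|(u_1g,\dots,u_ng)\|\le\sqrt k\,\sup\Big\{\Big\|\sum\lambda_iu_ig\Big\|:
\lambda\in\C^n,\ \|\lambda\|_2\le1\Big\}.
\]
\end{lemma}

\begin{proof}
Call the supremum $\mu$. Apply Lemma~\ref{family} to
$h:=(g^*u_i^*u_jg)_{ij}$ and all irreducible representations of $D_2$. We have
$\Phi_\pi^{(n)}(h)=0$ unless $\pi(g)\ne0$, in which case $\dim\pi\le k$. Put
$R:=\Phi_\pi^{(n)}(h)^{1/2}$. For $\lambda\in\C^n$ and a unit vector
$f\in\Hi_\pi$ we have $\|R(\lambda\otimes f)\|\le\mu\|\lambda\|_2$. Expanding a
vector of $\C^n\otimes\Hi_\pi$ along an orthonormal basis of $\Hi_\pi$ gives
$\|R\|\le\sqrt k\,\mu$.
\end{proof}

\section{Main results.}
We begin with the general theorem, and then draw its consequences for essential
extensions and for left ideals.

\begin{theorem}\label{main}
Let $X\subset Y$ be TROs and $E:Y\to I(X)$ a complete contraction fixing $X$. If
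$E$ is bounded below, then $E$ is a complete isometry, and
$E(ab^*d)=E(a)E(b)^*E(d)$ for all $a,b,d\in Y$.
\end{theorem}

\begin{proof}
Suppose that $\|E(y)\|\ge c\|y\|$, and let $\Psi$ be as in Lemma~\ref{psi}. Fix
$d\in Y^*Y$. On $Z:=E(Y)$ define
\[
T(E(a)):=E(ad)-E(a)\Psi(d)\qquad(a\in Y).
\]
This is a bounded $D_1$-module map $Z\to I(X)$ which vanishes on $X$. We shall
show that $T=0$. Let $N'$ be the ideal of $L$ generated by $N$, and let $G$ be its
annihilator in $L$. Then $N'+G$ is an essential ideal of $B$. By (F3), it suffices
to show that $N'$ and $G$ both annihilate $T(Z)$.

\emph{The ideal $N'$.} Let $g\in N_k$. Since
$\|\sum\lambda_iz_i\|\le\|\lambda\|_2\|(z_1,\dots,z_n)\|$, Lemma~\ref{subhom}
shows that the module map $z\mapsto T(z)g$ is row bounded. It vanishes on $X$, so
it is zero by Lemma~\ref{rigid}. Thus $T(Z)N=0$. Since $T(Z)\subset\I p_2$ and
$p_2LN\subset N$, we get $T(Z)N'=0$.

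\emph{The ideal $G$.} Let $Z_0:=\{z\in Z:zN=0\}$, a left $D_1$-submodule. If
$E(a)\in Z_0$, then $E(aN)=0$, so that $aN=0$. For
$z_i=E(a_i)\in Z_0$, Lemma~\ref{large} gives
\[
\|(Tz_1,\dots,Tz_n)\|\le2\|d\|\,\|(a_1,\dots,a_n)\|
\le2\|d\|c^{-2}\|(z_1,\dots,z_n)\|.
\]
By Lemma~\ref{rigid} there is $y\in p_2\I p_2$ with $T(z)=zy$ on $Z_0$.

Let $G_1:=p_1Gp_1\subset D_1$. For $u\in p_1\I$, the equation $G_1u=0$ implies
$Gu=0$, because $(gp_1)^*(gp_1)\in G_1$ for $g\in G$. For $g\in G_1$ and $z\in Z$
we have $N'gz=0$, hence $gzN'=0$ by (F3). So $gz\in Z_0$, and
\begin{equation}\label{eq:gz}
gT(z)=T(gz)=gzy\qquad(g\in G_1,\ z\in Z).
\end{equation}
Taking $z=x\in X$, we find $Gxy=0$, and so $xyG=0$ by (F3). Then $yG=0$ by (F1).
For arbitrary $z\in Z$ this gives $zyG=0$, and so $Gzy=0$. Now \eqref{eq:gz}
yields $G_1T(z)=0$, and therefore $GT(z)=0$.

We have proved that $E(ad)=E(a)\Psi(d)$ for all $a\in Y$ and $d\in Y^*Y$. For
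$b\in Y$ and $x\in X$ it follows that
\[
\Psi(bb^*)x=\Psi(b(b^*x))=E(b)\Psi(b^*x)=E(b)E(b)^*x.
\]
By (F1), $\Psi(bb^*)=\Psi(b)\Psi(b)^*$. The same argument applies to
$X^*\subset Y^*$ and the map $\Psi|_{Y^*}:Y^*\to p_2\I p_1=I(X^*)$, which is also
bounded below. It gives $\Psi(b^*b)=\Psi(b)^*\Psi(b)$.

So $Y$ lies in the multiplicative domain of $\Psi$, and $\Psi$ is a
*-homomorphism on $L(Y)$. Its kernel meets $Y$ trivially, and hence is zero.
\end{proof}

\begin{theorem}\label{tro}
Let $X\subset Y\subset\B(\Ki,\Hi)$ be TROs and $A\subset\B(\Hi)$ a C*-algebra with
$XX^*\subset A$, such that $X$ and $Y$ are left $A$-modules under multiplication.
Then the following are equivalent:
\begin{itemize}
\item[(1)] there is a complete isometry of $I(X)$ onto $I(Y)$ fixing $X$,
\item[(2)] $Y$ is a tight $\C$--$\C$-essential extension of $X$,
\item[(3)] $Y$ is a tight $A$--$\C$-essential extension of $X$,
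\item[(3a)] $Y$ is an $A$--$\C$-essential extension of $X$,
\item[(E)] some complete contraction $Y\to I(X)$ fixing $X$ is bounded below.
\end{itemize}
\end{theorem}

\begin{proof}
By (F2) there is a completely contractive $A$-module map $E_0:Y\to I(X)$ fixing
$X$. By (F1) and (F2), the action of $D_1\subset A$ on $I(X)$ is multiplication
in $\I$.

(1)$\Rightarrow$(2): We may assume $X\subset Y\subset I(X)$. A complete
contraction on $Y$ with values in some $\B(\Hi')$ extends to $I(X)$, which is a
tight essential extension of $X$.

(2)$\Rightarrow$(3): Clear.

(3)$\Rightarrow$(E) and (3a)$\Rightarrow$(E): Apply the hypothesis to $E_0$.

(E)$\Rightarrow$(1): By Theorem~\ref{main}, $Y$ embeds completely isometrically
between $X$ and $I(X)$. So $I(X)$ is an injective envelope of $Y$.

(2)$\Rightarrow$(3a): By (2), $E_0$ is a complete isometry, so we may regard $Y$
as an $A$-submodule of $I(X)$. Let $\phi:Y\to W$ be a completely bounded
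$A$-module map which is a completely bounded isomorphism on $X$. By (F2),
$(\phi|_X)^{-1}$ extends to an $A$-module map $\psi:W\to I(X)$ with the same
completely bounded norm. The map $y\mapsto\psi(\phi(y))-y$ is a completely bounded
$D_1$-module map vanishing on $X$. It is zero by Lemma~\ref{rigid}. Thus $\phi$ is
a completely bounded isomorphism onto its image, and in fact
$\|\phi^{-1}\|_{cb}=\|(\phi|_X)^{-1}\|_{cb}$.
\end{proof}

For C*-algebras $X=A\subset Y$, the implication (1)$\Rightarrow$(3a) is contained
in \cite[Theorem 3.3]{KP}. The following corollary extends that theorem and
\cite[Theorem 3.3]{FP} to TROs. For left ideals, it supplies the rigidity that
was missing in \cite[Section 5]{KP}.

\begin{corollary}\label{envelope}
Let $X$ and $A$ be as in Theorem~\ref{tro}. Then $I(X)$ is an $A$--$\C$-rigid,
$A$--$\C$-essential and minimal $A$--$\C$-injective extension of $X$. Every
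minimal $A$--$\C$-injective extension of $X$ is completely boundedly isomorphic to
$I(X)$ by a module map fixing $X$.
\end{corollary}

\begin{proof}
Rigidity follows from Lemma~\ref{rigid}, and essentiality from the proof of
(2)$\Rightarrow$(3a). An injective submodule of $I(X)$ containing $X$ is the range
of a completely bounded module projection, which must be the identity.

If $W$ is a minimal injective extension, there are completely bounded module maps
$\psi:I(X)\to W$ and $\phi:W\to I(X)$ fixing $X$. Then $\phi\circ\psi=\id$. So
$\psi(I(X))$ is an injective submodule containing $X$, and it equals $W$.
\end{proof}

We now return to left ideals.

\begin{theorem}\label{ideals}
Let $J$ be a closed left ideal in a C*-algebra $A$, and let
$\{e_\alpha\}\subset(J\cap J^*)_+$ be an increasing contractive right approximate
identity of $J$. For $a=(a_{lm})\in\M_n(A)$ put
$\|a\|_J:=\sup_\alpha\|(a_{lm}e_\alpha)\|$. Then the following are equivalent:
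\begin{itemize}
\item[(1)] there is a complete isometry of $I(J)$ onto $I(A)$ fixing $J$,
\item[(2)] $A$ is a tight $\C$--$\C$-essential extension of $J$,
\item[(3)] $A$ is a tight $A$--$\C$-essential extension of $J$,
\item[(3a)] $A$ is an $A$--$\C$-essential extension of $J$,
\item[(4)] $\|a\|=\|a\|_J$ on $\M_n(A)$ for every $n$,
\item[(4a)] there is $c\ge1$ with $\|a\|\le c\|a\|_J$ on $\M_n(A)$ for every $n$,
\item[(5)] $\|a\|=\|a\|_J$ on $\M_n(A)$ for some $n$,
\item[(5a)] there is $c\ge1$ with $\|a\|\le c\|a\|_J$ on $\M_n(A)$ for some $n$,
\item[(i)] every contractive linear map from $A$ to a Banach space which is
isometric on $J$ is isometric,
\item[(ii)] every bounded module map from $A$ to a Banach left $A$-module which is
bounded below on $J$ is bounded below,
\item[(iii)] $\inf\{\dist(m,J):m\in M,\ \|m\|=1\}=0$ for every non-zero closed left
ideal $M$ of $A$.
\end{itemize}
\end{theorem}

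\begin{proof}
Theorem~\ref{tro}, with $X=J$ and $Y=A$, shows that (1), (2), (3), (3a) and (E)
are equivalent. In (5) and (5a) we may take $n=1$, by passing to a corner.

(2)$\Rightarrow$(4) and (i)$\Rightarrow$(5): The map
$a\mapsto(ae_\alpha)_\alpha$ into $\prod_\alpha A$ is a complete contraction which
is completely isometric on $J$.

(4)$\Rightarrow$(5)$\Rightarrow$(5a) and
(4)$\Rightarrow$(4a)$\Rightarrow$(5a): Clear.

(5a)$\Rightarrow$(E): Let $E:A\to I(J)$ be any complete contraction fixing $J$. It
is a right module map over $D_2=J^*J=J\cap J^*$. Therefore
\[
\|E(a)\|\ge\|E(a)e_\alpha\|=\|E(ae_\alpha)\|=\|ae_\alpha\|,
\]
and $\|E(a)\|\ge\|a\|/c$.

(5)$\Rightarrow$(i): Let $\phi$ be contractive and isometric on $J$. Since
$\|2e_\alpha-1\|\le1$,
\[
\|\phi(a)\|\ge2\|\phi(ae_\alpha)\|-\|\phi(a(2e_\alpha-1))\|
\ge2\|ae_\alpha\|-\|a\|.
\]
Take the supremum over $\alpha$.

(5)$\Rightarrow$(ii): We may assume that the module action is contractive. Suppose
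that $\|\phi(j)\|\ge\gamma\|j\|$ on $J$, and let $\|a\|=1$ and $0<\delta<1$.
Choose $\alpha$ so that $h:=ae_\alpha^2a^*$ has norm greater than $1-\delta$. Put
$x:=f(h)$, where $f$ is continuous and $[0,1]$-valued, vanishes on
$[0,1-\delta]$, and satisfies $f(\|h\|)=1$. Then $xhx\ge(1-\delta)x^2$. Since
$(1-e_\alpha)^2\le1-e_\alpha^2$, we get
\[
\|xae_\alpha\|^2\ge1-\delta,\qquad
\|xa(1-e_\alpha)\|^2\le\|x(aa^*-h)x\|\le\delta.
\]
Hence $\|\phi(a)\|\ge\|\phi(xa)\|\ge\gamma\sqrt{1-\delta}-\|\phi\|\sqrt\delta$.
Let $\delta\to0$.

(ii)$\Rightarrow$(iii): The quotient map $A\to A/M$ has a non-zero kernel, so it
is not bounded below on $J$.

(iii)$\Rightarrow$(5): Let $\|a\|=1$ and $0<\varepsilon<1/2$. Let $M$ be the closed
left ideal generated by $(|a|-1+\varepsilon)_+$. Then
$\|am^*\|\ge(1-\varepsilon)\|m\|$ for $m\in M$. Choose $m\in M$ of norm one and
$j\in J$ with $\|m-j\|<\varepsilon$. Then
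\[
1-2\varepsilon\le\|aj^*\|=\lim_\alpha\|ae_\alpha j^*\|\le(1+\varepsilon)\|a\|_J.
\qedhere
\]
\end{proof}

\section{Examples and applications.}
Condition (iii) does not imply that $J$ actually meets every non-zero closed left
ideal. The following example is in the spirit of those in \cite{AE,AB}.

\begin{example}
Let $A:=C([0,1],\K(\ell^2))$, where $\ell^2$ has basis $\delta_0,\delta_1,\dots$
and matrix units $e_{ij}$. Let $(t_n)_{n\ge1}$ be dense in $[0,1]$, and put
\[
v_n:=\delta_n+\delta_0/n,\qquad J:=\{a\in A:a(t_n)v_n=0\text{ for all }n\}.
\]
An element of $J\cap Ae_{00}$ vanishes at every $t_n$, so $J\cap Ae_{00}=\{0\}$.

On the other hand, $b_k:=\sum_{i\le k}e_{ii}-\sum_{n>k}e_{0n}/n$ annihilates
$v_n$ for $n>k$, and $\|a-ab_k\|\to0$ for all $a\in A$. Let $a$ be an element of
norm one in a closed left ideal $M$. Choose $g\in C[0,1]$ with $0\le g\le1$,
vanishing at $t_1,\dots,t_k$, and with $\|ga\|\ge1/2$. Then $ga\in M$,
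$gab_k\in J$ and $\|ga-gab_k\|\le\|a-ab_k\|$. So (iii) holds.
\end{example}

For any inclusion of TROs, the analogue of (i) implies (E), and hence all the
conditions of Theorem~\ref{tro}. The converse is false, as is the corresponding
statement for (ii). Thus the proof of Theorem~\ref{ideals} does not carry over to
these two conditions in general.

\begin{example}\label{car}
\emph{The CAR algebra $A$ has a separable tight essential C*-extension $C$
containing a non-zero projection $h$ with $\|a(1-h)\|=\|a\|$ for all $a\in A$.}

We construct $C$ as an inductive limit of algebras
$C_k=\M_{n_k}\otimes C(\Omega_k)$, with $\Omega_k$ compact and metrizable. Start
with $n_0=1$ and $\Omega_0=\{0,1\}$. At stage $k$ choose a list of points
$x_1,\dots,x_s\in\Omega_k$, where $s$ is a power of $2$. Put $r:=sn_k$,
$d:=2^{k+1}r$ and $m:=sd$, and define
\[
\pi_k:C(\Omega_k)\to\M_m,\qquad\pi_k(f):=\bigoplus_{j=1}^sf(x_j)1_d.
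\]
Let $\Omega_{k+1}$ be the set of unital *-homomorphisms $\pi:C(\Omega_k)\to\M_m$
such that $\pi(f)-\pi_k(f)$ has rank at most $r$ for every $f$. It is compact and
metrizable for pointwise convergence. Put $n_{k+1}:=n_km$, and map $u\in C_k$ to
the function $\pi\mapsto(\id\otimes\pi)(u)$ in $C_{k+1}$. We shall use the
following property.
\begin{itemize}
\item[($*$)] Given orthonormal vectors $\zeta_1,\dots,\zeta_l\in\C^m$ with
$l\le n_k$, and points $y_1,\dots,y_l\in\Omega_k$, there is $\pi\in\Omega_{k+1}$
with $\pi(f)\zeta_i=f(y_i)\zeta_i$ for all $f$ and $i$.
\end{itemize}
Indeed, the $\zeta_i$ generate a reducing subspace for $\pi_k$ of dimension at
most $r$, and we redefine $\pi_k$ on that subspace. In particular, the connecting
maps are injective. By separability and a diagonal choice, we may arrange that the
lists chosen at stage $k$ satisfy $\max_j\|u(x_j)\|\to\|u\|$ as $k\to\infty$, for
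every $u\in\bigcup_lC_l$. Let $C:=\varinjlim C_k$, and let
$A:=\varinjlim\M_{n_k}\subset C$, which is the CAR algebra.

Let $E:C\to I(A)$ be a ucp map fixing $A$. Fix $k$ and $j$. Let $e_{\mu\nu}$ be the
matrix units of $1\otimes\M_m\subset\M_{n_{k+1}}$, let $Q$ be the set of the $d$
indices in the $j$th block, and put
\[
\Lambda(u):=\frac1d\sum_{\mu=1}^m\sum_{\nu\in Q}e_{\mu\nu}ue_{\nu\mu}.
\]
This formula defines ucp maps on $C$ and on $I(A)$, and
$E\circ\Lambda=\Lambda\circ E$. For $u\in C_k$, the value of $\Lambda(u)$ at
$\pi\in\Omega_{k+1}$ is $(\id\otimes\omega_\pi)(u)\otimes1$, where
$\omega_\pi(f):=d^{-1}\sum_{\nu\in Q}\pi(f)_{\nu\nu}$. By the rank condition,
$\omega_\pi$ differs in norm from evaluation at $x_j$ by at most $2r/d=2^{-k}$. So
$\|\Lambda(u)-u(x_j)\|\le2^{-k}\|u\|$, where $u(x_j)\in\M_{n_k}\subset A$. Hence
\[
\|E(u)\|\ge\|E(\Lambda(u))\|\ge\|u(x_j)\|-2^{-k}\|u\|.
\]
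It follows that $E$ is isometric. By Theorems~\ref{main} and \ref{tro}, $E$ is a
*-monomorphism, and $C$ is both a tight and a non-tight $A$--$\C$-essential
extension of $A$.

Let $h\in C_0$ be the characteristic function of $\{1\}$. We claim that for each
$k$ and $\eta\in\C^{n_k}$ there is $x\in\Omega_k$ with $h(x)\eta=0$. This is clear
for $k=0$. Write $\eta\in\C^{n_k}\otimes\C^m$ as $\sum_{i\le l}\xi_i\otimes\zeta_i$,
with $l\le n_k$ and the $\zeta_i$ orthonormal. By induction choose $y_i$ with
$h(y_i)\xi_i=0$. For $\pi$ as in ($*$) we get
$h(\pi)\eta=\sum h(y_i)\xi_i\otimes\zeta_i=0$, which proves the claim.

Applying the claim to a unit vector at which $a\in\M_{n_k}$ attains its norm, we
get $\|a(1-h)\|=\|a\|$. This extends to all $a\in A$ by density. So
$u\mapsto u(1-h)$ is a contractive left module map on $C$ which is isometric on
$A$ and annihilates $h$.
\end{example}

\begin{remark}
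(1) In Example~\ref{car}, let $a\in A$ be selfadjoint with $a\le h$. Then
$(1-h)a(1-h)\le0$. With $t:=\|a\|$ we get
$\|a+t\|=\|(a+t)^{1/2}(1-h)\|^2\le t$, so that $a\le0$. Thus the CAR algebra is
not order dense in its injective envelope. In particular, its regular monotone
completion \cite{H1} is not injective.

(2) The claim in Example~\ref{car} holds for $1-h$ as well. For
$a,y\in\M_{n_k}$ with $a\ge0$, and a unit vector $\eta$ with $\|a\eta\|=\|a\|$, the
function $x\mapsto\langle(ah(x)a-y)\eta,\eta\rangle$ therefore takes two values
differing by $\|a\|^2$. Hence $\dist(aha,A)\ge\|a\|^2/2$ for all $a\in A_+$. So the
inclusion $A\subset C$ has a unique pseudo-expectation, by rigidity, but is not
aperiodic in the sense of \cite{KM}. See \cite{KM,Z} for the relation between
these two properties.
\end{remark}

The last two examples concern non-selfadjoint algebras. In the first, the numbered
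conditions have the same meaning as in Theorem~\ref{ideals}, and $\{u_\alpha\}$ is
an increasing positive contractive approximate identity of $C_0(0,1]$.

\begin{example}\label{nsa}
(a) \emph{Conditions {\rm(2)} and {\rm(4)} do not imply {\rm(3a)}.} Let
\[
A:=\begin{pmatrix}\C&C[0,1]\\0&C[0,1]\end{pmatrix},\qquad
J:=\begin{pmatrix}\C&C_0(0,1]\\0&C_0(0,1]\end{pmatrix},\qquad
e_\alpha:=\begin{pmatrix}1&0\\0&u_\alpha\end{pmatrix}.
\]
Then (4) holds. So does (2), by the argument for (5)$\Rightarrow$(i) applied to
matrices. The space $M:=\C e_{12}$ is a left ideal. For $j\in\M_n(J)$ and
$m\in\M_n(M)$, evaluation at $0$ gives $\|m\|\le\|j-m\|$, and so
$\|j\|\le2\|j-m\|$. Thus $A\to A/M$ is a completely bounded isomorphism on $J$, and
(3a) fails.

(b) \emph{Condition {\rm(3a)} does not imply {\rm(5)}, and {\rm(5)} does not imply
{\rm(4a)}.} Let $\rho:D\to D'$ be a bijective completely contractive homomorphism
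of unital operator algebras. Put
\[
A:=\{(f,d)\in C([0,1],D')\oplus D:f(0)=\rho(d)\},\qquad
J:=\{(f,d)\in A:d=0\},
\]
and $e_\alpha:=(u_\alpha1,0)$, which is central. At every matrix level
$\|(f,d)\|_J=\|f\|$. So (5) holds if and only if $\rho$ is isometric, and (4a)
holds if and only if $\rho^{-1}$ is completely bounded. In the latter case (3a)
holds, because a module map $\phi$ satisfies
$\|\phi^{(n)}(a)\|\ge\|\phi^{(n)}(e_\alpha a)\|$ and $e_\alpha a\in\M_n(J)$.

For an operator space $V$, let $\mathcal U(V)$ be the algebra of matrices
$\left(\begin{smallmatrix}\lambda&v\\0&\lambda\end{smallmatrix}\right)$ with
$\lambda\in\C$ and $v\in V$. The norm of such a matrix depends only on $|\lambda|$
and $\|v\|$, and complete contractions induce completely contractive homomorphisms
\cite[Section 2.2]{BLM}. If $\rho$ is induced by $\frac12\id_\C$, then (3a) holds
and (5) fails. If $\rho$ is induced by the identity
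$\mathrm{MAX}(\ell^2)\to\mathrm{MIN}(\ell^2)$, then (5) holds and (4a) fails.
\end{example}

\begin{example}\label{noinj}
\emph{There is a commutative unital operator algebra $A$ whose only
$A$--$\C$-injective operator module is $\{0\}$.}

Let $A\subset\B(\ell^2)$ be the closed span of $1$ and the matrix units
$c_i:=e_{i0}$, $i\ge1$. Then $c_ic_j=0$ and $\|(c_1,\dots,c_n)\|=1$. Suppose that
$W\ne\{0\}$ is injective. There is a non-zero $x\in W$ with $c_ix=0$ for all $i$:
start from any non-zero element, and multiply it by some $c_i$ if necessary.

Let $Z$ be the column Hilbert space with orthonormal basis $\{f_i,g_i\}_{i\ge1}$,
and put $c_jf_i=0$ and $c_jg_i=\delta_{ij}f_i$. This action is a direct sum of
two-dimensional compressions of the identity representation, so $Z$ is an operator
$A$-module. For $t\in\ell^2$, the assignment $f_i\mapsto t_ix$ defines a module map
of rank at most one on the closed span of the $f_i$. It extends to a completely
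bounded module map $\psi:Z\to W$, and $c_i\psi(g_i)=t_ix$.

Consequently the numbers $\gamma_i:=\inf\{\|y\|:y\in W,\ c_iy=x\}$ are finite, and
$(t_i\gamma_i)$ is bounded for every $t\in\ell^2$. Hence $(\gamma_i)$ is bounded.
Choose $y_i\in W$ with $c_iy_i=x$ and $\|y_i\|\le\kappa$, where $\kappa$ is
independent of $i$. Multiplying the row $(c_i)$ by the column $(y_i)$ gives
\[
n\|x\|=\Big\|\sum_{i=1}^nc_iy_i\Big\|\le\kappa\sqrt n
\]
for every $n$, a contradiction.
\end{example}

\section{Conclusions and questions.}
(1) Theorem~\ref{ideals} shows that every implication asked about in items (1) and
(2) of \cite[Section 7]{KP} is true. Two conditions of that paper remain outside
the equivalence, as was already shown there: non-tight $\C$--$\C$-essentiality means
$J=A$, and essentiality of the two-sided ideal $JJ^*$ is strictly weaker.

(2) Non-tight injective envelopes exist for TROs, by Corollary~\ref{envelope}, but
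the module action cannot be dropped. As observed in \cite{FP}, a closed hyperplane
in a $\C$--$\C$-injective space is again $\C$--$\C$-injective. So a complete
operator space has a minimal $\C$--$\C$-injective extension only if it is already
$\C$--$\C$-injective, which $c_0$ is not.

(3) Examples~\ref{nsa} and \ref{noinj} give negative answers to the operator algebra
questions in item (3) of \cite[Section 7]{KP}. We have not determined which
operator algebras have enough injective operator modules. In view of
Example~\ref{car}, we also ask which C*-algebras $A$ have $I(A)$ as an essential
extension in the category of Banach spaces and contractions.

\end{document}
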